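# A short proof of the universal consistency of the locally private histogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Györfi and Kroll proved that a histogram built from locally private data converges almost surely to every density on $\mathbb R^d$, both at almost every point and in $L_1$. We deduce both statements, under the original hypotheses, from one binomial tail bound. A separate short argument removes the logarithm from their $L_1$ condition and shows that the resulting condition is necessary. We also give short, self-contained proofs of their upper and lower bounds for Lipschitz densities.

## 1. Introduction

### The estimator

Let $X_1,X_2,\dots$ be i.i.d. in $\mathbb R^d$, with law $\mu$ and an arbitrary density $f$. For each $n$, partition $\mathbb R^d$ into cubes ("cells") of side $h_n$, and let $A_n(x)$ be the cell containing $x$. Let $\mathcal C_n$ be the set of cells that meet the closed ball of radius $r_n$ about the origin, and put $N_n=|\mathcal C_n|$. These cells cover that ball and lie in the ball of radius $r_n+\sqrt d\,h_n$. Hence $N_n\asymp(r_n/h_n)^d$ when $h_n\le r_n$.

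Fix a privacy level $\alpha>0$ and put $\sigma=2^{3/2}/\alpha$. Individual $i\le n$ releases
$$W_{i,A}=\mathbf 1\{X_i\in A\}+\sigma\zeta_{i,A},\qquad A\in\mathcal C_n .$$
The $\zeta_{i,A}$ are i.i.d. centred Laplace variables of variance one, independent of the data. Nothing is assumed about how the noise for different $n$ is related. Put
$$B_{i,A}=\mathbf 1\{W_{i,A}>\tfrac12\},\qquad q=\mathbb P(\sigma\zeta_{i,A}>\tfrac12)=\tfrac12e^{-\alpha/4},\qquad \gamma=1-2q .$$
The estimator of Györfi and Kroll [GK] is
$$\tilde f_n=h_n^{-d}\sum_{A\in\mathcal C_n}\tilde\mu_n(A)\mathbf 1_A,\qquad \tilde\mu_n(A)=\frac1\gamma\Big(\frac1n\sum_{i=1}^nB_{i,A}-q\Big).$$
In their notation, $q=H(-1/(2\sigma_W))$ and the average of the bits is $1-G_{n,j}(1/2)$. Their main theorem is the following.

**Theorem 1** ([GK, Theorem 3.1]). *Let $h_n\to0$ and $r_n\to\infty$.*

*(a) If $nh_n^{2d}/\log n\to\infty$, then for Lebesgue-almost every $x$, $\tilde f_n(x)\to f(x)$ almost surely.*

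*(b) If $nh_n^{2d}/(r_n^{2d}\log n)\to\infty$, then $\|\tilde f_n-f\|_1\to0$ almost surely.*

### Previous proofs

The only proof of Theorem 1 that I know is the original one [GK, Appendix A.1]. It obtains (a) from Lebesgue's differentiation theorem and Hoeffding's inequality. It then derives (b) by a Scheffé-type argument applied to $\tilde f_n$. Since $\tilde f_n$ is random, signed and not normalised, this takes three further steps.

1. The integral of $(f-\tilde f_n\vee0)_+$ is controlled by part (a) and dominated convergence.
2. The limit $\int\tilde f_n\to1$ is proved using the strong consistency of the non-private histogram [AJ] and a second Hoeffding bound. That bound is applied to all $nN_n$ bits, conditionally on the raw data.
3. The limit $\int(\tilde f_n)_-\to0$ is proved by comparison with a pure-noise histogram, a third Hoeffding bound and a union bound.

Related strong consistency proofs, for private regression [BGW] and private classification [GKW], also pass through the corresponding non-private result. Györfi, Kroll and Walk [GKW, proof of Theorem 2] show that the additive noise $\sum_A|n^{-1}\sum_i\zeta_{i,A}|$ tends to zero almost surely when there are $o(\sqrt n)$ cells. They do not treat the thresholded estimator $\tilde f_n$ or pointwise convergence.

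### What is new

The main contribution is the proof of Theorem 1 in Section 2. We apply Scheffé's argument to the *mean* of $\tilde f_n$, which is deterministic, nonnegative and of mass at most one. The random part, in both (a) and (b), then needs only one tail bound for one cell. The total mass and the negative part of $\tilde f_n$ never appear. The proof uses no non-private consistency theorem, no conditional concentration inequality, no comparison process and no independence between cells.

The tools are classical. In particular, a tail bound followed by a union bound is the standard way to control the maximal error of private frequency estimates; see [CG] for that literature. The simplification is that this one estimate replaces all the probabilistic steps above.

The later sections are not needed for Theorem 1.

- Section 3 shows that $nh_n^{2d}/r_n^{2d}\to\infty$ is necessary and sufficient for the conclusion of (b).
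- Section 4 reproves the two rate theorems of [GK], with a small necessary correction to each statement. A numerical maximisation in the upper bound is replaced by $\sinh t\ge t$. The lower bound is proved without citing any information inequality, and for every Lipschitz constant for which it can hold.

## 2. Proof of Theorem 1

We use two textbook results.

**Hoeffding's inequality** [H, Theorem 2]. If $Y_1,\dots,Y_m$ are independent and each takes values in an interval of length $\ell$, then for $t\ge0$,
$$\mathbb P\Big(\sum_{i=1}^m(Y_i-\mathbb EY_i)>t\Big)\le e^{-2t^2/(m\ell^2)} .$$

**Lebesgue's differentiation theorem.** If $f\in L_1(\mathbb R^d)$, then almost every $x$ is a Lebesgue point, meaning that $\rho^{-d}\int_{|y-x|\le\rho}|f(y)-f(x)|\,dy\to0$ as $\rho\to0$.

**The mean.** Let $\bar f_n=h_n^{-d}\sum_{A\in\mathcal C_n}\mu(A)\mathbf 1_A$. At a Lebesgue point $x$, once $r_n\ge|x|$,
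$$|\bar f_n(x)-f(x)|\le h_n^{-d}\int_{|y-x|\le\sqrt d\,h_n}|f(y)-f(x)|\,dy\longrightarrow0. \tag{1}$$
Since $\bar f_n\ge0$ and $\int\bar f_n\le\int f$, dominated convergence gives
$$\|\bar f_n-f\|_1\le2\int(f-\bar f_n)_+\longrightarrow0. \tag{2}$$

**The fluctuation.** By symmetry of the noise,
$$\mathbb P(B_{i,A}=1\mid X_i)=q+\gamma\mathbf 1\{X_i\in A\}. \tag{3}$$
So for each $A\in\mathcal C_n$, the bits $B_{1,A},\dots,B_{n,A}$ are i.i.d. with mean $q+\gamma\mu(A)$, and
$$\Delta_n(A):=\tilde\mu_n(A)-\mu(A)=\frac1{\gamma n}\sum_{i=1}^n(B_{i,A}-\mathbb EB_{i,A}).$$
With $t_n=\gamma^{-1}\sqrt{(\log n)/n}$, Hoeffding's inequality gives
$$\mathbb P(|\Delta_n(A)|>t_n)\le2n^{-2}. \tag{4}$$
Let $\mathcal J_n\subseteq\mathcal C_n$ be any deterministic families with $|\mathcal J_n|\le\sqrt n$ for large $n$. Since $\sum n^{-3/2}<\infty$, the Borel–Cantelli lemma shows that, almost surely, for all large $n$,
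$$|\Delta_n(A)|\le t_n\quad\text{for every }A\in\mathcal J_n. \tag{5}$$

**Part (a).** Fix a Lebesgue point $x$ and take $\mathcal J_n=\{A_n(x)\}$ once $r_n\ge|x|$. By (5) and the hypothesis, almost surely, for large $n$,
$$|\tilde f_n(x)-\bar f_n(x)|\le t_n/h_n^d\longrightarrow0 .$$
Together with (1), this proves (a).

**Part (b).** The hypothesis says that $N_nt_n\to0$. In particular $N_n\le\sqrt n$ for large $n$, so we may take $\mathcal J_n=\mathcal C_n$. By (5), almost surely, for large $n$,
$$\|\tilde f_n-\bar f_n\|_1=\sum_{A\in\mathcal C_n}|\Delta_n(A)|\le N_nt_n\longrightarrow0 .$$
Together with (2), this proves (b). ∎

**Remark.** The privacy mechanism enters only through (4). The proof therefore applies whenever independent individuals supply bits satisfying (3) with a fixed $\gamma>0$, however the bits of one individual depend on each other. Condition (3) is the defining property of the "pure" protocols of Wang, Blocki, Li and Jha [WBLJ].

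The proof also covers the linear estimator $\hat f_n$ of [DJW], in which $\tilde\mu_n(A)$ is replaced by $\hat\mu_n(A)=n^{-1}\sum_iW_{i,A}$. Indeed, $\mathbb P(|n^{-1}\sum_i\zeta_{i,A}|\ge v)\le2e^{-nv^2/4}$ for $0<v<2$ [BGW, Lemma 1]. With Hoeffding's inequality for the indicators, this gives (4) with $t_n=(1+3\sigma)\sqrt{(\log n)/n}$ and right side $4n^{-2}$.

## 3. The exact condition for $L_1$-consistency

If we also use independence between cells, the logarithm in (b) can be removed.

**Theorem 2.** *Let $h_n\to0$ and $r_n\to\infty$. The following are equivalent.*

*(i) $nh_n^{2d}/r_n^{2d}\to\infty$, that is, $N_n=o(\sqrt n)$.*

*(ii) For every density $f$, $\|\tilde f_n-f\|_1\to0$ almost surely.*

*(iii) For some density $f$, $\|\tilde f_n-f\|_1\to0$ in probability.*

Sufficiency uses the familiar union bound over sign vectors. The resulting tail bound has the same form as the one for additive noise in [GKW].

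*Proof.* Write $N=N_n$ and
$$D_n=\sum_{A\in\mathcal C_n}|\Delta_n(A)|=\max_{s\in\{\pm1\}^{\mathcal C_n}}\sum_As_A\Delta_n(A).$$

(i)⇒(ii). Fix $s$ and put $s(x)=\sum_As_A\mathbf 1_A(x)\in[-1,1]$. By (3),
$$\sum_As_A\Delta_n(A)=\frac1{\gamma n}\sum_{i,A}s_A\big(B_{i,A}-\mathbb E[B_{i,A}\mid X_i]\big)+\frac1n\sum_i\big(s(X_i)-\mathbb Es(X_i)\big).$$
Given the data, the first sum has $nN$ independent centred terms. Apply Hoeffding's inequality to each sum and take a union bound over $s$. For every $\varepsilon>0$ this gives
$$\mathbb P(D_n>2\varepsilon)\le2^N\big(e^{-2\gamma^2\varepsilon^2n/N}+e^{-\varepsilon^2n/2}\big).$$
If $N=o(\sqrt n)$, the right side is at most $e^{-\sqrt n}$ for large $n$. So $\|\tilde f_n-\bar f_n\|_1=D_n\to0$ almost surely, and (2) gives (ii).

(ii)⇒(iii) is immediate.

(iii)⇒(i). Each bit has mean in $[q,1-q]$, and so has standard deviation at least $q$. By the Berry–Esseen theorem, the distribution function of the standardised sum $\sum_iB_{i,A}$ is within $O(1/(q\sqrt n))$ of the standard normal one, uniformly in $A$. The standard normal law gives mass less than $1/5$ to $[-\frac14,\frac14]$. Since $\gamma\le1$, it follows that for large $n$ and all $A\in\mathcal C_n$,
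$$\mathbb P\Big(|\Delta_n(A)|\le\frac q{4\sqrt n}\Big)\le\frac14 .$$
By Markov's inequality, with probability at least $1/2$, at most half of the cells have so small an error. On that event,
$$\|\tilde f_n-f\|_1\ge\sum_{A\in\mathcal C_n}\Big|\int_A(\tilde f_n-f)\Big|=D_n\ge\frac{qN}{8\sqrt n}.$$
Hence (iii) forces $N/\sqrt n\to0$. ∎

## 4. Rates for Lipschitz densities

### 4.1 The upper bound

**Theorem 3** (cf. [GK, Theorem 4.1]). *Let $f$ be $L$-Lipschitz with bounded support. Let $V_n$ be the total volume of the cells that meet the support, and let $K_n=\bigcup_{A\in\mathcal C_n}A$. Then*
$$\mathbb E\|\tilde f_n-f\|_1\le L\sqrt{d/6}\;V_nh_n+\mu(K_n^c)+\sqrt{\frac{N_n\,\mu(K_n)}n}+\frac{\sigma N_n}{\sqrt n}.$$
*The same bound holds for $\hat f_n$.*

*Proof.* Two independent uniform points of a cell have mean square distance $dh_n^2/6$. So on each cell, the mean absolute deviation of $f$ from its average is at most $L\sqrt{d/6}\,h_n$. The first two terms therefore bound $\|\bar f_n-f\|_1$.

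Next,
$$\frac q{\gamma^2}=\frac1{8\sinh^2(\alpha/8)}\le\frac8{\alpha^2}=\sigma^2 .$$
Write $p=\mu(A)$. By (3) and the law of total variance,
$$n\operatorname{Var}\tilde\mu_n(A)=p(1-p)+\frac{q(1-q)}{\gamma^2}\le p(1-p)+\sigma^2=n\operatorname{Var}\hat\mu_n(A).$$
Both estimates of $p$ are unbiased, so each has mean absolute error at most $(\sqrt p+\sigma)/\sqrt n$. Sum over $A\in\mathcal C_n$ and apply the Cauchy–Schwarz inequality. ∎

Since $\mu(K_n)\le\|f\|_\infty N_nh_n^d$, the last two terms are $O(r_n^d/\sqrt{nh_n^d})$ and $O(\sigma r_n^d/\sqrt{nh_n^{2d}})$ for $h_n\le r_n$, as in [GK].

The first term is printed in [GK] as $L\sqrt d\,h_n$, but a factor depending on the support is needed. For example, let $d=1$ and $f(x)=R^{-2}(R-|x|)_+$, and use a grid containing $0$ and $\pm R$. For $r_n\ge R$ the bias is exactly $RLh_n/2$, which exceeds $Lh_n$ when $R>2$. The correction does not affect the rate, because $V_n$ stays bounded as $h_n\to0$.

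### 4.2 The lower bound

A sequentially interactive $\alpha$-private mechanism draws $Z_i$, in an arbitrary measurable space, from a Markov kernel $Q_i(\cdot\mid X_i,Z_1,\dots,Z_{i-1})$. The kernels satisfy
$$Q_i(E\mid x,z)\le e^\alpha Q_i(E\mid x',z)\quad\text{for all }E,x,x',z .$$
Let $\mathcal F(L)$ be the class of $L$-Lipschitz densities on $\mathbb R^d$ that vanish outside $[0,1]^d$. Put $L_0=2(d+1)$.

**Theorem 4** (cf. [GK, Theorem 5.1]). *Let $L>L_0$ and $c=\min\{\frac12,\,L/L_0-1\}$. For every such mechanism and every estimator $T$ based on $Z_1,\dots,Z_n$,*
$$\sup_{f\in\mathcal F(L)}\mathbb E_f\|T-f\|_1\ge\frac c8\,\min\Big\{1,\ \big(n(e^\alpha-1)^2\big)^{-1/(2d+2)}\Big\}.$$

The minimum with $1$ appears in the proof in [GK], though not in the statement. It is necessary, because $T=0$ has risk $1$.

Like [GK], we use Assouad's hypercube method [A]. Taking mixtures as hypotheses avoids their signed bumps and their specially constructed base density. The following lemma replaces their appeal to the Kullback–Leibler inequality of [DJW] and the passage through Hellinger affinity. Its first step is the basic observation of [DJW]. For related $\chi^2$ bounds, with better dependence on large $\alpha$, see [AZ].

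**Lemma 5.** *Let $f,g,u,v$ be densities with $f-g=\delta(u-v)$, where $\delta\ge0$, and put $\eta=\delta(e^\alpha-1)$. The law of $(Z_1,\dots,Z_n)$ under $f$ has a density $\Lambda$ with respect to its law under $g$, and $\mathbb E_g\Lambda^2\le(1+\eta^2)^n$.*

*Proof.* For a density $w$, put $M_i^w(E\mid z)=\int Q_i(E\mid x,z)w(x)\,dx$. The law of the first $i$ messages under $w$ is $P_i^w=P_{i-1}^w\otimes M_i^w$.

Fix $E$ and $z$, and let $b=\inf_xQ_i(E\mid x,z)$. By privacy, $M_i^w(E\mid z)\in[b,e^\alpha b]$ for every $w$. Hence, at $(E\mid z)$,
$$|M_i^f-M_i^g|=\delta\,|M_i^u-M_i^v|\le\eta b\le\eta M_i^g .$$
Apply this to the sections of a measurable set and integrate over $z$. It follows that $P_{i-1}^g\otimes M_i^f$ has a density $1+U_i$ with respect to $P_i^g$, with $|U_i|\le\eta$. These two measures give the first $i-1$ messages the same law, so $\mathbb E_g[U_i\mid Z_1,\dots,Z_{i-1}]=0$.

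By induction, $P_i^f$ has density $\Lambda_i=\prod_{l\le i}(1+U_l)$ with respect to $P_i^g$. Finally,
$$\mathbb E_g\Lambda_i^2=\mathbb E_g\big[\Lambda_{i-1}^2(1+U_i^2)\big]\le(1+\eta^2)\,\mathbb E_g\Lambda_{i-1}^2,$$
and $\Lambda_0=1$. ∎

*Proof of Theorem 4.* Let $\varphi(x)=L_0\operatorname{dist}(x,\mathbb R^d\setminus[0,1]^d)$. It is $L_0$-Lipschitz, and it is a density because
$$\int\varphi=L_0\int_0^{1/2}(1-2t)^d\,dt=1 .$$
Put $\kappa=\max\{1,(n(e^\alpha-1)^2)^{1/(2d+2)}\}$ and choose an even integer $k\in[\kappa,2\kappa]$. Let $m=k^d/2$ and $\delta=ck^{-d-1}$.

Cut $[0,1]^d$ into $k^d$ equal cubes and label them $C_{j,s}$, with $1\le j\le m$ and $s\in\{0,1\}$. If $a$ is the lower corner of $C_{j,s}$, let $\varphi_{j,s}(x)=k^d\varphi(k(x-a))$, a density on $C_{j,s}$. For $\theta\in\{0,1\}^m$, define
$$f_\theta=(1-m\delta)\varphi+\delta\sum_{j=1}^m\varphi_{j,\theta_j}.$$
This is a mixture of densities, since $m\delta=c/(2k)<1$. The functions $\delta\varphi_{j,\theta_j}$ are nonnegative and $cL_0$-Lipschitz, and at most one is nonzero at any point. Their sum is therefore their maximum, which is $cL_0$-Lipschitz. As $(1+c)L_0\le L$, we have $f_\theta\in\mathcal F(L)$.

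Let $\theta$ and $\theta'$ differ only in coordinate $j$. Lemma 5 applies to $f_\theta$ and $f_{\theta'}$, with $n\eta^2\le c^2\le1/4$. Thus $\mathbb E_{\theta'}(\Lambda-1)^2\le e^{1/4}-1<1$, and
$$\mathbb E_{\theta'}\min\{1,\Lambda\}=1-\tfrac12\mathbb E_{\theta'}|\Lambda-1|\ge\tfrac12 .$$
Put $\ell_j(\theta)=\int_{C_{j,0}\cup C_{j,1}}|T-f_\theta|$. The triangle inequality gives $\ell_j(\theta)+\ell_j(\theta')\ge2\delta$, so
$$\mathbb E_\theta\ell_j(\theta)+\mathbb E_{\theta'}\ell_j(\theta')=\mathbb E_{\theta'}\big[\Lambda\ell_j(\theta)+\ell_j(\theta')\big]\ge2\delta\,\mathbb E_{\theta'}\min\{1,\Lambda\}\ge\delta .$$
Averaging over $\theta$ and summing over $j$ gives
$$\max_\theta\mathbb E_\theta\|T-f_\theta\|_1\ge\frac{m\delta}2=\frac c{4k}\ge\frac c{8\kappa}.\qquad∎$$

The range $L>L_0$ cannot be enlarged. Every $f\in\mathcal F(L)$ satisfies $f\le(L/L_0)\varphi$. So the class is empty for $L<L_0$ and equals $\{\varphi\}$ for $L=L_0$.
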